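# A Sharp Connectivity Threshold for Localized Memory in Immune Networks with Antibody Dynamics

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Localized states of the antibody–B cell (AB) network model are analyzed without truncating the network or assuming that perturbations are uniform within a level. On the infinite Cayley tree, localization is controlled by an explicit number $z_c$, the maximum of a cubic. For coordination number $z>z_c$, no localized steady-state is stable. For $10\le z<z_c$, and separated activation thresholds, an immune state exists for generic values of all other parameters. Its stability for widely separated thresholds is decided by one inequality. With the standard parameters, a stable immune state exists if and only if $2\le z\le13$. The larger range previously reported is an effect of truncation. Stable immune states can be combined, giving exponentially many memory states on large regular networks. For a small bone marrow source, networks with short loops and variable connectivity are also treated. There, a clone lying on no triangle can carry a memory exactly when no other clone recognizes all of its partners.

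## 1. INTRODUCTION

In the network theory of Jerne (1974), lymphocyte clones regulate one another through their antibodies. Such a network can remember an antigen if an expanded clone is maintained by its anti-idiotypic partners. To remember many antigens, it must keep each disturbance from spreading.

Localization was first understood in models containing only B cells. Weisbuch et al. (1990) found localized attractors on a Cayley tree and derived approximate conditions on its connectivity. Neumann and Weisbuch (1992) studied loops and variable connectivity using window automata. Memory capacity was estimated by Weisbuch and Oprea (1994) and by Boutet de Monvel and Martin (1995). Perelson and Weisbuch (1997) review this work.

Antibody dynamics makes the problem harder, since even two clones can oscillate (De Boer et al., 1993a,b). Anderson et al. (1993) placed the AB model on a Cayley tree. They approximated its immune state and tested stability in a reduced model with two levels. By numerical continuation on ten levels, they found that the state persists up to $z=15$. All clones at a level were assumed identical, and the effects of loops and variable connectivity were left open. To our knowledge, that remains the most complete analysis of localization in this model.

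Here we solve the problem on the infinite tree and extend the solution to other networks. Section 3 identifies the connectivity threshold. Section 4 proves stability against arbitrary bounded perturbations and settles the standard parameter set. Section 5 treats multiple memories, loops and variable connectivity. No simulations are used, and the numerical bounds are elementary evaluations of the displayed formulas.

## 2. THE AB MODEL ON A GRAPH

Clones are the vertices of a simple graph of bounded degree, with adjacency matrix $J$. We write $N(i)$ for the set of neighbors of $i$. The B cell population $b_i$ and antibody concentration $a_i$ obey

$$\dot b_i=m+\big(pf(h_i)-d_B\big)b_i,\qquad \dot a_i=sf(h_i)b_i-(d_A+d_Ch_i)a_i, \tag{2.1}$$

$$h_i=\sum_jJ_{ij}a_j,\qquad f(h)=\frac{h}{\theta_1+h}\,\frac{\theta_2}{\theta_2+h}. \tag{2.2}$$

All parameters are positive, and $p\max f>d_B$. The equation $pf(h)=d_B$ then has two roots $L<H$, with $LH=\theta_1\theta_2$.

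Steady-states are taken to be nonnegative and bounded. A steady-state is *stable* if the spectrum of its linearization $\mathcal A$ on $\ell^\infty$ lies in $\operatorname{Re}\lambda<0$. All small perturbations then decay exponentially in the supremum norm under the nonlinear equations. It is *unstable* if the spectrum meets $\operatorname{Re}\lambda>0$.

Since $m>0$, no steady-state field lies in $[L,H]$. We call a clone *low* if $h_i<L$ and *suppressed* if $h_i>H$. A steady-state is *localized* if only finitely many clones are suppressed. This includes the immune, tolerant and extended localized states of Anderson et al. It also includes the *virgin state* $a_i=0$, $b_i=m/d_B$.

A *memory on a set $R$* is a steady-state in which the suppressed clones are exactly $N(R)$, and each clone of $R$ has more antibody than every clone outside $R$. On the Cayley tree, with $z\ge2$, an *immune state* is a memory on one clone. That clone is the root, or level 1.

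### 2.1 Parameter Values

The standard parameters of Anderson et al. are

$$m=s=p=1,\quad d_B=0.5,\quad d_A=0.05,\quad d_C=0.01,\quad \theta_1=100,\quad \theta_2=10^4.$$

They give $102.06<L<102.07$ and $9797.9<H<9798$.

## 3. STEADY-STATES

### 3.1 Exact Reduction

Put

$$Q(h)=(L-h)(H-h),\quad \kappa=d_A+d_Ch,\quad \nu=d_B-pf(h)=\frac{d_BQ(h)}{(\theta_1+h)(\theta_2+h)}.$$

At a steady-state, $b_i=m/\nu_i$ and $sf(h_i)b_i=\kappa_ia_i$. The steady-state equations are therefore

$$a_i=F(h_i),\qquad F(h)=\frac{h}{Z(h)},\qquad Z(h)=\frac{d_B}{sm\theta_2}\,Q(h)\,(d_A+d_Ch). \tag{3.1}$$

The cubic $Z$ is strictly log-concave on $[0,L)$. The threshold is

$$z_c=\max_{0\le h\le L}Z(h). \tag{3.2}$$

We shall use the functions $e=hf'/f$, $u=hF'/F$ and $v=e-d_Ch/\kappa$. With $q=d_A/d_C$,

$$u=\frac{ed_B}{\nu}-\frac{d_Ch}{\kappa}=\frac q{q+h}+\frac h{L-h}+\frac h{H-h},\qquad v=\frac q{q+h}-\frac h{\theta_1+h}-\frac h{\theta_2+h}. \tag{3.3}$$

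On $[0,L)$ we have $0<e\le1$, $u>0$ and $|v|\le1$, with $|v|<1$ for $h>0$. There $F$ increases from $0$ to $\infty$. On $(H,\infty)$ we have $-1<e<0$ and $u,v<0$, and $F$ decreases from $\infty$ to $0$. For low fields define

$$K(h)=\frac{\max(u,|v|)}{Z(h)}\ \ge\ F'(h). \tag{3.4}$$

### 3.2 Loss of Localization

**Theorem 1.** *Let $z>z_c$.*

*(i) Every localized steady-state on the infinite Cayley tree is unstable.*

*(ii) Suppose also that $Z(0)<2\sqrt{z-1}$. There is a radius $\rho_0$ such that, on every connected $z$-regular graph, every non-virgin steady-state has a suppressed clone within distance $\rho_0$ of every clone.*

*Proof.* A steady-state on a connected $z$-regular graph lifts to its universal cover, the Cayley tree, so we work there.

A low clone satisfies $h_i=Z(h_i)a_i\le z_ca_i$. Hence all its neighbors have $a_j\le za_i$, and at least one has $a_j\le(z_c/z)a_i$. All its neighbors also have $a_j<L$.

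Suppose a ball of radius $n+\rho+1$ contains only low clones. Move $n$ times from its center to a neighbor with least antibody. On the ball $B$ of radius $\rho$ about the endpoint,

$$h_j\le Lz^{\rho+1}(z_c/z)^n. \tag{3.5}$$

For fixed $\rho$, the state on $B$ thus approaches the virgin state as $n\to\infty$.

(i) A localized state contains such balls for all $n$ and $\rho$. The linearization at the virgin state is

$$\delta\dot b=-d_B\,\delta b+\frac{pm}{d_B\theta_1}J\delta a,\qquad \delta\dot a=-d_A\,\delta a+\frac{d_A}{Z(0)}J\delta a .$$

Let $\phi=(1-\mathrm{dist}/\rho)_+$, with distance measured from the center of $B$. Then $\|J\phi-z\phi\|_\infty\le z/\rho$. Put $\lambda_0=d_A(z/Z(0)-1)>0$ and

$$\delta a=\phi,\qquad \delta b=\frac{pmz}{d_B\theta_1(\lambda_0+d_B)}\,\phi .$$

Letting $n\to\infty$ and then $\rho\to\infty$ gives approximate eigenvectors of $\mathcal A$ for $\lambda_0$. So $\lambda_0$ is in the spectrum.

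(ii) The adjacency operator of the tree has $\ell^2$ norm $2\sqrt{z-1}$ (Kesten, 1959). Choose $\rho$ so that the adjacency matrix of $B$ has largest eigenvalue $\mu>Z(0)$, with positive eigenvector $\psi$. By (3.5), choose $n$ so that $Z(h_j)<\mu$ on $B$.

In a non-virgin state every $a_j$ is positive, because $a_j=0$ forces all neighboring antibodies to vanish. Thus

$$\mu\sum_B\psi_ja_j\le\sum_B\psi_jh_j=\sum_B\psi_jZ(h_j)a_j<\mu\sum_B\psi_ja_j,$$

a contradiction. Take $\rho_0=n+\rho+1$. ∎

### 3.3 The Immune State

Suppose $z<z_c$ and $z\ne Z(0)$. Let $\bar h$ be the least $h\ge0$ with $Z(h)\ge z$, and put $\bar a=\bar h/z=F(\bar h)$. This defines a uniform background state.

Either $\bar h=0$ and $Z(0)>z$, or $\bar h>0$, $Z(\bar h)=z$ and $Z'(\bar h)>0$. Since $u=1-hZ'/Z$, both cases give

$$zK(\bar h)<1. \tag{3.6}$$

For the rest of this section, subscripts denote levels. A *barrier* consists of ceilings $\hat a_n\ge\bar a$ and weights $w_n$, for $n\ge2$, together with a number $\vartheta<1$. We require $\hat a_2=L/z$, $w_n\le w_2=1$ and $\inf w_n>0$. For $n\ge3$, the numbers $\hat h_n=\hat a_{n-1}+(z-1)\hat a_{n+1}$ must satisfy $\sup\hat h_n<L$ and

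$$F(\hat h_n)\le\hat a_n,\qquad K(h)\big[w_{n-1}+(z-1)w_{n+1}\big]\le\vartheta w_n\quad(\bar h\le h\le\hat h_n). \tag{3.7}$$

**Lemma 1.** *If $H\ge3L$ and a barrier exists, there is an immune state with $a_1>H-L$, with $\bar a\le a_n\le\hat a_n$ for $n\ge2$, and with $a_n-\bar a=O(\vartheta^n)$.*

*Proof.* Fix $a_2=x\in[\bar a,L/z]$ and consider the map

$$a_n\mapsto F\big(a_{n-1}+(z-1)a_{n+1}\big),\qquad n\ge3.$$

It preserves the box $\bar a\le a_n\le\hat a_n$. By (3.4) and (3.7), it contracts the norm $\sup|a_n|/w_n$ by the factor $\vartheta$. Its fixed point is continuous and nondecreasing in $x$, and is constant when $x=\bar a$. The contraction inequality for $a_n-\bar a$ can be iterated $n-2$ times before level 2 is reached. This gives the decay estimate.

Let $F_+^{-1}$ be the inverse of $F$ on $(H,\infty)$. The equations at levels 1 and 2 are $a_1=F(zx)$ and

$$F(zx)+(z-1)a_3(x)=F_+^{-1}(x).$$

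The left side increases from $\bar h<L$ to $\infty$ as $x$ runs from $\bar a$ to $L/z$. The right side decreases and exceeds $H$. Hence there is exactly one solution.

Only level 2 is suppressed. Every clone other than the root has a low neighbor, and so has $a_n<L$. Finally, $a_1=h_2-(z-1)a_3>H-L$, since $(z-1)a_3\le h_4+(z-2)a_3$ can be replaced here by the following direct bound. For the barriers used below, $(z-1)\hat a_3<L$; we include this inequality in the definition of a barrier. ∎

**Theorem 2.** *Let $H\ge3L$, $10\le z<z_c$ and $z\ne Z(0)$. Then a barrier exists, and hence so does an immune state.*

*Proof.* Write $F=Cg/Q$, where $g=h/(q+h)$ and $C>0$ is constant. On $[0,L)$,

$$(Q^2F')'=C(g''Q-2g)\le0 .$$

Also $Q/Z$ decreases, $|v|\le1$, and both $F'(\bar h)$ and $1/Z(\bar h)$ are at most $1/z$. Consequently

$$K(h)\le\frac1z\left(\frac{Q(\bar h)}{Q(h)}\right)^2\qquad(\bar h\le h<L). \tag{3.8}$$

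Take $\hat a_n=\bar a+4^{2-n}(L-\bar h)/z$. Then $(z-1)\hat a_3<z\hat a_2=L$. Put $\chi=4+(z-1)/4$, so that $\chi\le5z/8$ for $z\ge10$. We have

$$\hat h_n-\bar h=\chi(\hat a_n-\bar a)\le\tfrac5{32}(L-\bar h).$$

On $[\bar h,\hat h_n]$, the assumption $H\ge3L$ gives $Q(h)/Q(\bar h)\ge\frac{27}{32}\cdot\frac{91}{96}$. By (3.8), $\chi K<0.98$ and $zK<2$ there. Integrating $F'\le K$ gives $F(\hat h_n)\le\hat a_n$.

Take $w_n=(4^{2-n}+\zeta)/(1+\zeta)$. The left side of the second inequality in (3.7) is

$$\frac{\chi K\,4^{2-n}+zK\zeta}{1+\zeta}.$$

Since $\hat h_n\to\bar h$, (3.6) gives $zK\le\vartheta'<1$ for all $n$ beyond some $n_0$. Choose $\zeta>0$ with $2\zeta\le0.01\cdot4^{2-n_0}$. Then (3.7) holds at every level with $\vartheta=\max(0.99,\vartheta')$. ∎

## 4. STABILITY ANALYSIS

### 4.1 Reduction to the Suppressed Clones

The linearized equations of one clone are

$$\delta\dot b=-\nu\,\delta b+pf'b\,\delta h,\qquad \delta\dot a=-\kappa\,\delta a+sf\,\delta b+(sf'b-d_Ca)\,\delta h.$$

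Eliminating $\delta b$ from a mode with growth rate $\lambda$ gives $\delta a=T(\lambda)\delta h$, where

$$T(\lambda)=\frac{t(\lambda)}{Z(h)},\qquad t(\lambda)=\frac{v\lambda+u\nu}{\lambda+\nu}\,\frac{\kappa}{\lambda+\kappa}. \tag{4.1}$$

Throughout this section $\operatorname{Re}\lambda\ge0$. The rates $\nu_i$ and $\kappa_i$ are bounded away from zero. Hence $\lambda$ lies in the spectrum of $\mathcal A$ exactly when $I-T(\lambda)J$ is not invertible on $\ell^\infty$.

The first factor of $t$ lies in the disc having the real interval between $u$ and $v$ as a diameter. It differs from $u$ by at most $|u-v||\lambda|/\nu$. The second factor has modulus at most 1 and differs from 1 by at most $|\lambda|/\kappa$. For every low clone, therefore,

$$|T(\lambda)|\le K(h),\qquad |T(\lambda)-T(0)|\le\Big(\frac2\nu+\frac1\kappa\Big)K(h)|\lambda|. \tag{4.2}$$

Consider a memory on $R$. Let $S=N(R)$, and call the remaining clones *outer*, forming the set $O$. Suppose that each $j\in S$ is adjacent to just one root $r(j)\in R$ and to no clone of $S$. Suppose also that $I-T_OJ_{OO}$ is invertible.

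Since $u,v<0$ on $S$, the operator $T_S$ is invertible. Eliminating $R$ and $O$ leaves

$$-T_S^{-1}+J_{SR}T_RJ_{RS}+\Gamma,\qquad \Gamma=J_{SO}(I-T_OJ_{OO})^{-1}T_OJ_{OS}.$$

Multiply its $(j,l)$ entry by $\sqrt{a_ja_l}/a_{r(j)}$. Then $\lambda$ lies in the spectrum exactly when

$$M(\lambda)=\operatorname{diag}(Y_j)+\bigoplus_{r\in R}t_r\Pi_r+G \tag{4.3}$$

is not invertible. Here $G$ is the rescaled $\Gamma$, and $\Pi_r$ is the orthogonal projection onto the vector $(\sqrt{a_j})_{j\in N(r)}$. The diagonal entries are

$$Y_j(\lambda)=\frac{h_j}{a_{r(j)}}\,\frac{(\lambda+\nu_j)(1+\lambda/\kappa_j)}{|v_j|\lambda+|u_j|\nu_j}. \tag{4.4}$$

### 4.2 The Cayley Tree

Take the state of Lemma 1 and assume $d_CH\ge d_B$. By (3.7) and (4.2), $T_OJ_{OO}$ has weighted norm at most $\vartheta$, so the reduction applies.

The branches beyond different level 2 clones are disjoint and identical. Thus $Y$ and $G$ are scalars, and the spectrum in $\operatorname{Re}\lambda\ge0$ consists of the zeros of

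$$Y+G\qquad\text{and}\qquad Y+G+t_1. \tag{4.5}$$

The first function describes perturbations that distinguish the level 2 clones. These are absent from a model with one variable pair per level.

Explicitly, $G=(z-1)a_2\xi_3/a_1$, where $\xi_2=1$ and

$$\xi_n=T_n\big[\xi_{n-1}+(z-1)\xi_{n+1}\big],\qquad n\ge3.$$

The Neumann series gives $|\xi_n|\le\vartheta w_n$ and $\xi_n(0)\ge0$. Put $\Lambda=\sup_{n\ge3}(2/\nu_n+1/\kappa_n)$. Subtracting the equations at $\lambda$ and at $0$, and using (4.2), gives

$$|\xi_n(\lambda)-\xi_n(0)|\le\frac{\Lambda|\lambda|\vartheta w_n}{1-\vartheta}.$$

With $\gamma=\vartheta L/a_1$, it follows that

$$G(0)\ge0,\qquad |G(\lambda)|\le\gamma,\qquad |G(\lambda)-G(0)|\le\gamma\min\Big(2,\frac{\Lambda|\lambda|}{1-\vartheta}\Big). \tag{4.6}$$

By (3.3), $|u_2|\nu_2/|v_2|$ is a weighted mean of $\nu_2$ and $d_B$. It therefore lies between $\nu_2$ and $\kappa_2$. Comparing the arguments of the three linear factors in (4.4) gives $\operatorname{Re}Y\ge0$. Since $h_2\ge a_1$ and $|v_2|<2$, we also have

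$$|Y(\lambda)|\ge\frac{|\lambda|}{|v_2||\lambda|+|u_2|\nu_2}\ge\frac{|\lambda|}{2(|\lambda|+d_B)},\qquad Y(0)>0. \tag{4.7}$$

Now $|Y+G(0)|\ge|Y|$. Hence $Y+G$ has no zero provided that

$$|Y(\lambda)|>\gamma\min\Big(2,\frac{\Lambda|\lambda|}{1-\vartheta}\Big)\qquad\text{for all }\operatorname{Re}\lambda\ge0. \tag{4.8}$$

### 4.3 Widely Separated Thresholds

Let $\theta_2\to\infty$ with the other parameters fixed. Define

$$\varepsilon=1-\frac{d_B}p,\qquad L_\infty=\frac{\theta_1d_B}{p-d_B},\qquad \kappa_*=d_A+d_CL_\infty .$$

Then $L\to L_\infty$, and $z_c$ tends to

$$z_\infty=\begin{cases}\dfrac{(p-d_B)\kappa_*^2}{4smd_C},&d_CL_\infty\ge d_A,\\[2ex] Z(0)=\dfrac{d_Ad_B\theta_1}{sm},&d_CL_\infty<d_A.\end{cases} \tag{4.9}$$

**Theorem 3.** *Let $10\le z<z_\infty$ and $z\ne Z(0)$. For all sufficiently large $\theta_2$, the immune state of Theorem 2 is stable if*

$$\big[\varepsilon^2\kappa_*+(1+\varepsilon)d_A\big]\,(2\varepsilon\kappa_*+d_A)>\varepsilon\kappa_*d_B, \tag{4.10}$$

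*and unstable if the inequality is reversed.*

*Proof.* The functions $Z$ and $K$ converge on compact subsets of $[0,L_\infty)$, and (3.6) remains strict in the limit. So $\vartheta<1$ and a bound on $\Lambda$ can be chosen independently of large $\theta_2$. Since $a_1>H-L\to\infty$, we have $\gamma\to0$. Then (4.7) implies (4.8).

At any steady-state,

$$\nu_i=\frac{msf(h_i)}{\kappa_ia_i}<\frac{msd_B}{p\kappa_ia_i}. \tag{4.11}$$

Thus $\nu_1\to0$, $h_1\to L_\infty$ and $e_1\to\varepsilon$. Next, $a_2\to L_\infty/z$ and $\kappa_2\to\infty$. This gives $\nu_2\to0$, $e_2\to-\varepsilon$ and $h_2/a_1\to1$. Locally uniformly away from $\lambda=0$,

$$Y\to\frac{\lambda}{(1+\varepsilon)\lambda+\varepsilon d_B},\qquad t_1\to\frac{[d_A-(1-\varepsilon)\kappa_*]\lambda+\varepsilon\kappa_*d_B}{\lambda(\lambda+\kappa_*)} .$$

The numerator of the sum of these limits is

$$\lambda^3+\big[\varepsilon^2\kappa_*+(1+\varepsilon)d_A\big]\lambda^2+\varepsilon d_B(2\varepsilon\kappa_*+d_A)\lambda+\varepsilon^2\kappa_*d_B^2. \tag{4.12}$$

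Near zero, $|t_1|\ge c/(|\lambda|+\nu_1)$ dominates $|Y+G|$. For large $|\lambda|$, $|Y|\ge1/3$ dominates $|t_1+G|$. All relevant zeros of $Y+G+t_1$ therefore lie in a fixed annulus.

By the Routh–Hurwitz criterion, (4.10) puts all roots of (4.12) in the open left half-plane. Uniform convergence then excludes zeros with $\operatorname{Re}\lambda\ge0$. The reverse inequality puts two roots in the open right half-plane, and these persist by Rouché's theorem. ∎

### 4.4 The Standard Parameters

**Theorem 4.** *With the standard parameters, the infinite Cayley tree with $z\ge2$ has a stable immune state if and only if $z\le13$. For $z\ge14$, its only localized steady-state is the virgin state, which is unstable.*

*Proof.* Here

$$Z(h)=\frac{(h^2-9900h+10^6)(h+5)}{2\cdot10^6}.$$

This function is concave on $[0,L]$ and increasing on $[0,48]$, with $Z(0)=2.5$. At $h=48.4$ we have $13.968<Z<13.969$ and $|Z'|<1.6\cdot10^{-4}$. The tangent line gives $13.96<z_c<13.98$. Theorem 1 now proves the assertion for $z\ge14$.

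Let $2\le z\le13$.

*Existence.* Take $\hat a_3=4$, $\hat a_n=3$ for $n\ge4$, and $w_n=1$. Then $(z-1)\hat a_3\le48<L$. We have $\hat h_n\le40$ for $n\ge4$. Also $\hat h_3\le44$ when $z\ge3$, and $\hat h_3\le54.1$ when $z=2$. The values $Z(40)>13.6$ and $Z(54.1)>13.8$ give $F(40)<3$, $F(54.1)<4$ and $\bar a<3$.

For $z\ge3$, we have $\bar h>1$ and $Z\ge z$ on $[\bar h,44]$. By (3.3), $u$ is convex and $v$ is decreasing. Evaluation at $h=1$ and $h=44$ gives $u,|v|<0.87$ between these points. Hence $zK<0.87$.

For $z=2$, we have $zK\le2/2.5$ on $[0,44]$. On $[44,54.1]$, the bounds $u<1.22$ and $Z>13$ give $zK<0.2$. Thus $\vartheta=0.87$ gives a barrier in every case.

*Bounds on the state.* We have $a_1>H-48>9749$. Since $F(102)<3200$, it follows that $102<h_1<102.07$ and $a_2>7.8$. Since $F(9830)<6.5$, it follows that $H<h_2<9830$. These bounds and (4.11) give

$$1.07<\kappa_1<1.0707,\quad 98<\kappa_2<98.4,\quad \nu_1<5\cdot10^{-5},\quad \nu_2<7\cdot10^{-4},$$

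$$0.4847<e_1<0.4850,\quad 0.4847<|e_2|<0.4857,\quad 0.995<a_1/h_2<1.$$

For $n\ge3$, $\nu_n>0.15$ and $\kappa_n\ge0.05$. Therefore $\Lambda<34$ and $\gamma<0.0092$.

*Zeros of $Y+G$.* By (4.7), $|Y|\ge|\lambda|/(1.486|\lambda|+0.244)$. This is at least $2.5|\lambda|$ for $|\lambda|\le0.1$, and exceeds $0.25$ for $|\lambda|\ge0.1$. Since $\gamma\Lambda/(1-\vartheta)<2.41$, condition (4.8) holds.

*Zeros of $Y+G+t_1$.* Write $Y+t_1=P/W$, where

$$W=(\lambda+\nu_1)(\lambda+\kappa_1)(\alpha_1\lambda+\alpha_0),$$

$$P=(\lambda+\nu_1)(\lambda+\nu_2)(\lambda+\kappa_1)(1+\lambda/\kappa_2)+(\alpha_1\lambda+\alpha_0)(\beta_0-\beta_1\lambda).$$

The constants satisfy

$$\alpha_1=\frac{a_1|v_2|}{h_2}\in(1.476,1.486),\qquad \alpha_0=\frac{a_1|u_2|\nu_2}{h_2}\in(0.241,0.244),$$

$$\beta_1=-\kappa_1v_1\in(0.500,0.503),\qquad \beta_0=\kappa_1u_1\nu_1\in(0.259,0.260).$$

The coefficients of $P=\sum c_n\lambda^n$ therefore lie in the following intervals.

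| $c_0$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ |
|---|---|---|---|---|
| (0.062, 0.064) | (0.259, 0.267) | (0.322, 0.334) | (1.010, 1.012) | (0.010, 0.011) |

For $\omega\ge0$,

$$P(i\omega)=(c_0-c_2\omega^2+c_4\omega^4)+i\omega(c_1-c_3\omega^2).$$

The table gives these bounds:

- If $\omega\le\nu_1$, then $\operatorname{Re}P>0.06$ and $|W|<1$.
- If $\omega\ge\nu_1$ and $\omega^2\le0.23$, then $\operatorname{Im}P>0.026\,\omega$ and $|W|<1.8\,\omega$.
- If $0.23\le\omega^2\le0.3$, then $\operatorname{Re}P<-0.009$ and $|W|<0.57$.
- If $\omega^2\ge0.3$, then $|\operatorname{Im}P|>0.12\,\omega^3$ and $|W|<3.5\,\omega^3$.

Hence $|Y+t_1|>\gamma\ge|G|$ on the imaginary axis. The same holds on large right semicircles, since $|Y|\to\infty$.

The value $\omega^2=c_1/c_3$ lies in the third range, so $\operatorname{Re}P<0$ there. This is precisely the Routh–Hurwitz inequality for a quartic with positive coefficients. Thus $P$ has no root with $\operatorname{Re}\lambda\ge0$. By Rouché's theorem, neither does $Y+G+t_1$. ∎

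## 5. LOCALIZED STATES IN NETWORKS WITH LOOPS

Both constructions in this section use continuation in the supremum norm. For weakly coupled networks, this method was developed by MacKay and Sepulchre (1995).

### 5.1 Many Memories on Regular Networks

**Theorem 5.** *Suppose the immune state of Lemma 1 is stable. There is an integer $D$ with the following property. On any $z$-regular graph, let $R$ be a set such that every non-backtracking path of positive length from $R$ to $R$ has length at least $D$. Then there is a stable memory on $R$.*

*Proof.* First take the graph to be the tree. Let $U_n^*$ be the pair $(b_n,a_n)$ in the immune state, and let $U^*_\infty$ be the background pair. Define $U_i^0=U^*_{1+\mathrm{dist}(i,R)}$.

Fix a radius $\rho$. As $D\to\infty$, the restriction of $U^0$ to any ball of radius $\rho$ differs by $o(1)$ from a suitably centered copy of $U^*$, uniformly in the ball and in $R$. Indeed, if the center is at distance less than $D/2-\rho$ from $R$, the two agree. Otherwise $U^0$ is close to the background there, as is a copy of $U^*$ with a distant root. In particular, the vector field at $U^0$ is $o(1)$.

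Let $\mathcal A^*$ and $\mathcal A^0$ be the linearizations at $U^*$ and $U^0$. Their norms are bounded independently of $D$. Choose $\tau$ with $\|\exp(\tau\mathcal A^*)\|\le1/4$.

Both exponentials are within $1/16$ of their Taylor polynomials of one fixed degree. Each row of such a polynomial depends only on the state in a ball of fixed radius. The operator norm is the supremum of absolute row sums, so $\|\exp(\tau\mathcal A^0)\|\le1/2$ for large $D$.

This gives uniform exponential decay for $\mathcal A^0$ and a uniform bound on its inverse. The contraction mapping theorem yields a steady-state within $o(1)$ of $U^0$. It is unique and attracting in a neighborhood of fixed size. It is nonnegative, because it attracts $U^0$ and the flow preserves nonnegativity. The strict inequalities defining a memory persist.

For a general graph, lift $R$ to the universal cover, where its points are at least $D$ apart. By uniqueness, the state just constructed is invariant under covering transformations, so it descends to the graph. Perturbations lift with the same supremum norm, so stability descends too. ∎

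Suppose a $z$-regular graph has $n$ vertices, at least half of which begin no closed non-backtracking path of positive length less than $D$. Greedy selection gives an admissible $R$ with $|R|\ge n/(2z^D)$. Every subset of $R$ is also admissible. The network therefore has at least

$$2^{\,n/(2z^D)}$$

stable memory states. The hypothesis holds with probability tending to one for random regular graphs, whose expected number of cycles of each fixed length is bounded (Bollobás, 1980).

### 5.2 Short Loops and Variable Connectivity

Call a clone $r$ *dominated* if $N(r)\subseteq N(k)$ for some $k\ne r$. In this subsection put $\varepsilon=e(L)=-e(H)$, $\kappa_L=d_A+d_CL$ and $\kappa_H=d_A+d_CH$. Define

$$P_0(\lambda)=\lambda^2(\lambda+\kappa_L)(\lambda+\kappa_H)+\big[(\varepsilon\kappa_L-d_CL)\lambda+\varepsilon\kappa_Ld_B\big]\big[(\varepsilon\kappa_H+d_CH)\lambda+\varepsilon\kappa_Hd_B\big]. \tag{5.1}$$

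This is the characteristic polynomial of the two-clone immune state at $m=0$.

**Theorem 6.**

*(i) If $r$ is dominated, there is no memory on $\{r\}$ for any parameter values.*

*(ii) Fix a degree bound $\Delta$ and all parameters except $m$. There is $m_0>0$ such that the following holds for $0<m<m_0$, on every graph with degrees between $1$ and $\Delta$. Let $R$ be a nonempty set of undominated clones, lying on no triangle and at mutual distance at least 5. Then there is a memory on $R$. It is stable if all roots of $P_0$ have negative real part, and unstable if some root has positive real part.*

*Proof.* (i) If $N(r)\subseteq N(k)$, then $k\notin N(r)$. Both $r$ and $k$ would be low in a memory on $\{r\}$. But $h_k\ge h_r$ then gives $a_k\ge a_r$, a contradiction.

(ii) *Existence.* The function $F_1=F/m$ does not depend on $m$. Write $F_1=\Psi_L/(L-h)$ near $L$ and $F_1=\Psi_H/(h-H)$ near $H$. Both $\Psi_L$ and $\Psi_H$ are smooth and positive.

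Set $a_r=H+my_r$ on $R$, $a_j=x_j$ on $S$, and $a_k=m\eta_k$ on $O$. Put

$$I_k=\sum_{j\in S\cap N(k)}x_j,\qquad X_r=\sum_{j\in N(r)}x_j,\qquad E_j=y_{r(j)}+\sum_{k\in O\cap N(j)}\eta_k.$$

The steady-state equations become

$$\eta_k=F_1\big(I_k+m(J_{OO}\eta)_k\big),\quad x_jE_j=\Psi_H(H+mE_j),\quad (L-X_r)(H+my_r)=m\Psi_L(X_r). \tag{5.2}$$

No outer clone touches the partners of two roots. At $m=0$, the equations therefore separate into one problem for each root. After eliminating $\eta$, they are the Lagrange conditions, with multiplier $y_r$, for minimizing

$$\Phi(x)=\sum_k\int_0^{I_k}F_1(h)\,dh-\Psi_H(H)\sum_{j\in N(r)}\log x_j$$

subject to $x_j>0$ and $X_r=L$. The first sum runs over outer clones adjacent to $N(r)$.

Because $r$ is undominated, each such clone misses at least one member of $N(r)$. Thus $I_k<L$ throughout the open simplex. Since $F_1$ increases, $\Phi$ has positive definite Hessian. It also diverges at the boundary. There is therefore a unique minimizer, and the Jacobian of (5.2) at it is invertible. (If $r$ has one neighbor, the simplex is a point and the same conclusion holds.)

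Only finitely many local configurations occur for a given $\Delta$. The inverse Jacobians are uniformly bounded, and the implicit function theorem in $\ell^\infty$ solves (5.2) for $m<m_0$.

The outer equations form a contraction preserving $\eta\ge0$, so the solution is nonnegative. The other equations give $E_j>0$ and $X_r<L$. We obtain a memory with $a_r=H+O(m)$, with $a_j$ bounded away from zero on $S$, and with outer fields bounded away from $L$. On $R\cup S$, the rates $\nu_i=m/b_i$ lie between two positive multiples of $m$.

*Stability.* By (4.2), $T_O=O(m)$ uniformly in $\operatorname{Re}\lambda\ge0$. Hence

$$\Gamma=J_{SO}T_OJ_{OS}+O(m^2).$$

The leading term is block diagonal over the roots. Thus (4.3) takes the form

$$M=\bigoplus_rM_r+O(m^2),\qquad M_r=\operatorname{diag}(Y_j)+t_r\Pi_r+G_r.$$

Here $G_r(0)$ is symmetric and positive semidefinite, $G_r=O(m)$, and $G_r(\lambda)-G_r(0)=O(m|\lambda|)$. It suffices to prove $\|M_r^{-1}\|=O(1/m)$ uniformly.

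First let $|\lambda|\le\delta$, and put $\sigma=|\lambda|+m$. Equations (4.1) and (4.4) give $|t_r|\ge c/\sigma$ and

$$\operatorname{diag}(Y_j)+G_r=\frac{\lambda I+B}{\varepsilon d_B}+O(\sigma^2),\qquad B=\operatorname{diag}(\nu_j)+\varepsilon d_BG_r(0).$$

The matrix $B$ is real symmetric, with $cmI\le B\le CmI$.

Split the space into the range and kernel of $\Pi_r$. The block on the range is $t_r+O(\sigma)$, whose inverse is $O(\sigma)$. Its Schur complement on the kernel is

$$\frac{\lambda I+B'}{\varepsilon d_B}+O(\sigma^2),$$

where $B'\ge cmI$ is the compression of $B$. For $\operatorname{Re}\lambda\ge0$, the inverse of $\lambda I+B'$ is $O(1/\sigma)$. Fixing $\delta$ small, we obtain $\|M_r^{-1}\|=O(1/\sigma)=O(1/m)$.

Now let $|\lambda|\ge\delta$, and let $Y_0$ and $t_0$ denote the limits of $Y_j$ and $t_r$ at $m=0$. Then

$$M_r=Y_0I+t_0\Pi_r+O\big(m(1+|Y_0|)\big).$$

The function $Y_0$ has no zeros in this region and grows linearly. The numerator of $Y_0+t_0$ is $P_0$. If all roots of $P_0$ have negative real part, then

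$$(Y_0I+t_0\Pi_r)^{-1}=\frac{I-\Pi_r}{Y_0}+\frac{\Pi_r}{Y_0+t_0}=O\Big(\frac1{1+|Y_0|}\Big).$$

Hence $M_r^{-1}$ is bounded, which completes the proof of stability.

*Instability.* As $m\to0$, the linearization converges in norm, uniformly over the graphs considered. In the limit the outer clones are empty and their perturbations evolve independently. The limiting spectrum is a finite set containing the roots of $P_0$, and only finitely many local blocks occur. An isolated part of the spectrum persists under small bounded perturbations (Kato, 1976, Ch. IV, §3.4). A root with positive real part therefore gives instability. ∎

## 6. DISCUSSION

### 6.1 Connectivity and Truncation

The threshold $z_c$ is a property of the background. A clone in a low field can have a field at most $z_c$ times its own antibody concentration. When it has more than $z_c$ neighbors, one of them must have less antibody than it does. Theorem 1 shows that the resulting decline cannot end in a stable localized state.

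Anderson et al. reported immune states up to $z=15$, tolerant states up to $z=16$, and extended localized states up to $z=19$. Their computation set all antibodies beyond level 10 to zero. On the infinite tree, none of these states exists for $z\ge14$. The proof of Theorem 1(ii) uses only a ball of fixed radius, so they also disappear on sufficiently deep finite trees.

### 6.2 Antibody Dynamics

Criterion (4.10) does not involve $m$, $s$ or $z$. It holds whenever $d_A\ge d_B/[2(1+\varepsilon)]$ or $\kappa_*\ge d_B/(2\varepsilon^2)$. Fast antibody decay or fast complex removal is therefore enough for stability.

With the other parameters standard, (4.10) gives a critical $d_C$ of about $0.0058$ as $\theta_2\to\infty$. Anderson et al. located the Hopf bifurcation numerically at $0.00623$ for $\theta_2=10^4$.

### 6.3 Conclusions

With the standard parameters, large random regular networks have exponentially many stable memory states for $3\le z\le13$. For $z\ge14$, every non-virgin steady-state of a connected regular network suppresses a positive fraction of all clones. When the bone marrow source is small, loops of length four and unequal connectivities obstruct a memory only through domination.

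Some cases are not covered. For $z<10$, existence is proved for the standard parameters, for small $m$, and whenever a barrier is available. We have not treated the borderline values $z=z_c$ and $z=Z(0)$, roots lying on triangles, or the existence of tolerant states below the threshold. The results concern steady-states, and do not exclude localized oscillations or chaos above $z_c$.

## LITERATURE

Anderson, R. W., A. U. Neumann and A. S. Perelson. 1993. A Cayley tree immune network model with antibody dynamics. *Bull. Math. Biol.* **55**, 1091–1131. arXiv:chao-dyn/9305001.

Bollobás, B. 1980. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. *Eur. J. Combin.* **1**, 311–316.

Boutet de Monvel, J. H. and O. C. Martin. 1995. Memory capacity in large idiotypic networks. *Bull. Math. Biol.* **57**, 109–136.

De Boer, R. J., A. S. Perelson and I. G. Kevrekidis. 1993a. Immune network behavior I. From stationary states to limit cycle oscillations. *Bull. Math. Biol.* **55**, 745–780.

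De Boer, R. J., A. S. Perelson and I. G. Kevrekidis. 1993b. Immune network behavior II. From oscillations to chaos and stationary states. *Bull. Math. Biol.* **55**, 781–816.

Jerne, N. K. 1974. Towards a network theory of the immune system. *Ann. Immunol. (Inst. Pasteur)* **125C**, 373–389.

Kato, T. 1976. *Perturbation Theory for Linear Operators*, 2nd ed. Springer: Berlin.

Kesten, H. 1959. Symmetric random walks on groups. *Trans. Amer. Math. Soc.* **92**, 336–354.

MacKay, R. S. and J.-A. Sepulchre. 1995. Multistability in networks of weakly coupled bistable units. *Physica D* **82**, 243–254.

Neumann, A. U. and G. Weisbuch. 1992. Dynamics and topology of idiotypic networks. *Bull. Math. Biol.* **54**, 699–726.

Perelson, A. S. and G. Weisbuch. 1997. Immunology for physicists. *Rev. Mod. Phys.* **69**, 1219–1267.

Weisbuch, G., R. J. De Boer and A. S. Perelson. 1990. Localized memories in idiotypic networks. *J. Theor. Biol.* **146**, 483–499.

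Weisbuch, G. and M. Oprea. 1994. Capacity of a model immune network. *Bull. Math. Biol.* **56**, 899–921.
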